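\documentclass[letterpaper,journal,onecolumn,12pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Beyond Majorization: Spin Alignment for States with a Spectral Gap}
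\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a mixture of $n$-spin states, each of which is arbitrary on some of the spins and equal to a fixed state $Q$ on every other spin. The spin alignment conjecture asserts that the von Neumann entropy of the mixture is smallest when all free spins point along a top eigenvector of $Q$ [Leditzky, Leung, Siddhu, Smith, and Smolin, 2023]. Its majorization version is false [Song and Chen, 2026]. We prove the conjecture for every number of spins, every local dimension and every mixing distribution, whenever the two largest eigenvalues of $Q$ satisfy $\lambda_1\geq(2+\sqrt2)\lambda_2$. The proof has two ingredients: a resolvent inequality derived from two exact matrix identities, and a lifting principle that removes one spin at a time by a Gaussian average. We also show that the majorization version fails for every mixed $Q$, so the entropy inequality holds in a regime where the Ky Fan inequalities behind it do not. As a consequence we obtain the quantum capacity of the corresponding platypus channels in every dimension. The conjecture remains open for smaller gaps, in particular for maximally mixed $Q$.
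\end{abstract}

\section{Introduction}
Additivity problems in quantum information theory often come down to minimizing the entropy of a sum of positive operators. The standard tool is majorization. By Ky Fan's inequalities, a sum of operators with prescribed spectra has least entropy when the summands share an ordered eigenbasis \cite{Bhatia}. Horn's inequalities go further and describe every spectrum the sum can have \cite{Fulton}. Zhou \cite{Zhou} recently promoted several majorization inequalities to the full Horn system, and proposed the resulting operator inequalities as a source of entropy inequalities. These tools let each summand move in its entire unitary orbit. In problems about many uses of a channel, however, the tensor structure confines each summand to a small part of its orbit, and a common ordered eigenbasis need not exist.

The spin alignment problem of Leditzky, Leung, Siddhu, Smith, and Smolin \cite{Platypus} is the model case of this difficulty. Fix a state $Q$ on $\bC^d$ with top eigenvector $e_0$, and a probability distribution $\mu$ on the subsets of $[n]=\{1,\dots,n\}$. For each $J\subset[n]$ choose any state $\rho_J$, possibly entangled, of the spins outside $J$. The conjecture is that the von Neumann entropy $S$ satisfies
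\begin{equation}\label{eq:conjecture}
S\Big(\sum_{J\subset[n]}\mu_J\,\rho_J\otimes Q^{\otimes J}\Big)\geq
S\Big(\sum_{J\subset[n]}\mu_J\,\proj{e_0}^{\otimes J^c}\otimes Q^{\otimes J}\Big).
\end{equation}
It was introduced to determine the quantum capacity of the platypus channels, and a variant arises in one-way entanglement distillation \cite{ASW}. All pure choices of $\rho_J$ give summands with the same spectra, so Horn's inequalities for the summands cannot distinguish between them.

Work on \eqref{eq:conjecture} has mostly aimed at the stronger statement that the operator on the right majorizes the one on the left. Alhejji and Knill \cite{AK} formulated this strong conjecture. They proved it for classical $\rho_J$, and for two summands when $Q$ is proportional to a projection. They also proved the comparison of Schatten norms of integer order. Alhejji \cite{Alhejji} settled the case $n=2$. Song and Chen \cite{SC} then disproved the strong conjecture for three qubits with $Q=\one/2$, leaving \eqref{eq:conjecture} open. When $Q$ is maximally mixed, $\mu$ is a product measure and the $\rho_J$ are marginals of one global state, \eqref{eq:conjecture} is King's theorem on the depolarizing channel \cite{King}, recently strengthened to log-determinants in \cite{SWTF}. To our knowledge, no mixed $Q$ was known for which \eqref{eq:conjecture} holds for all $n$, $\mu$ and $\rho_J$.

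The main result of this article is that \eqref{eq:conjecture} holds for all $n$, $d$, $\mu$ and $\rho_J$ as soon as
\begin{equation}\label{eq:gap}
\lambda_1(Q)\geq(2+\sqrt2)\,\lambda_2(Q),
\end{equation}
where $\lambda_1\geq\lambda_2\geq\cdots$ are the eigenvalues of $Q$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:alignment}). Only the ratio of the top two eigenvalues matters, so $Q$ may have arbitrarily large entropy. For the qubit states $Q=\diag(1-s,s)$, $0\leq s\leq\frac12$, of the original conjecture, \eqref{eq:gap} covers $s\leq(3-\sqrt2)/7\approx0.2265$. The fixed state may also vary from spin to spin. We do not prove the conjecture when \eqref{eq:gap} fails.

The proof removes one spin at a time. Each free vector is replaced by a Gaussian combination of its components along that spin. This makes the weights $\mu_J$ random, which lowers the inductive bound, because the bound is concave in the weights. Our lifting principle (Theorem~\ref{thm:lifting}) recovers this loss with an explicit correction term. It is the spectral gap that pays for the correction, through a resolvent inequality (Theorem~\ref{thm:resolvent}). Several ideas come from earlier work. Induction by conditioning on one spin follows King \cite{King}. Log-determinant integrals have recently been used for additivity problems in \cite{SWTF,TZBW}. The correction term is the one in the Schumacher--Westmoreland--Wootters bound \cite{SWW}, and the Gaussian interpolation is the heat-flow method of Bakry and \'Emery \cite{BE}.

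The article is organized as follows. Section~II introduces the classical comparison function and two elementary lemmas. Section~III proves the resolvent inequality and the lifting principle. Section~IV proves the main theorem, shows that majorization fails for every mixed $Q$, and computes the capacity of the associated channels.

\section{Preliminaries}
All spaces are finite-dimensional and logarithms are natural. Put $\eta(x):=-x\log x$, $h(x):=\eta(x)+\eta(1-x)$, and $S(X):=\tr\eta(X)$ for every $X\geq0$, normalized or not. The function $S$ is concave. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\{A,B\}:=AB+BA$.

\subsection{Alignment operators}
Fix states $Q_i$ on $\bC^{d_i}$, $d_i\geq2$, for $i\in[n]$, and write $Q_J:=\bigotimes_{i\in J}Q_i$. At each site, $e_0,e_1,\dots$ is an orthonormal eigenbasis of $Q_i$ in order of decreasing eigenvalues.

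\begin{defn}
An \emph{alignment operator} with weights $\mu_J\geq0$ is an operator
\begin{align}
\kappa=\sum_{J\subset[n]}\mu_J\,\rho_J\otimes Q_J,
\end{align}
where $\rho_J$ is a state of the sites outside $J$. The weights need not sum to one. The choice $\rho_J=\proj{e_0}^{\otimes J^c}$ gives the \emph{aligned operator} $\kappa_{\rm al}$.
\end{defn}

Fix numbers $q_i\in(0,1]$. Given $J$, form a random subset $T\subset J$ by deleting each $i\in J$ independently with probability $q_i$, and let $w(T|J)$ be its law. Define
\begin{align}\label{eq:Phi}
\Phi_n(\mu):=\sum_{T\subset[n]}\eta\Big(\sum_J\mu_J\,w(T|J)\Big)+\sum_J\mu_J\sum_{i\in J}\big(S(Q_i)-h(q_i)\big).
\end{align}
If $\mu$ is a probability distribution and $J\sim\mu$, then
\begin{align}\label{eq:Phi-information}
\Phi_n(\mu)=I(J;T)+\sum_J\mu_JS(Q_J),
\end{align}
where $I$ is the classical mutual information.

\begin{lem}\label{lem:classical}
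(1) If $\mu$ is a probability distribution and $q_i=\lambda_1(Q_i)$ for all $i$, then $\Phi_n(\mu)=S(\kappa_{\rm al})$.\\
(2) For $K\subset[n-1]$ put $m_K:=\mu_{K\cup\{n\}}$ and $r_K:=\mu_K$, and let $|m|:=\sum_Km_K$. Then
\begin{align}
\Phi_n(\mu)=\Phi_{n-1}(q_nm+r)+(1-q_n)\Phi_{n-1}(m)+|m|\big(S(Q_n)-\eta(q_n)\big).
\end{align}
(3) For fixed weights $m$, the function $r\mapsto\Phi_n(m+r)-\sum_J\eta(r_J)$ is convex on the nonnegative orthant.
\end{lem}
\begin{proof}
(1) The operator $\kappa_{\rm al}$ is diagonal. Its diagonal is the law of a string $Y$ whose letters are independent given $J$, with $Y_i=0$ for $i\notin J$ and $Y_i$ distributed according to the spectrum of $Q_i$ for $i\in J$. The set $T=\{i:Y_i\neq0\}$ has conditional law $w(T|J)$, and $Y$ is independent of $J$ given $T$. Hence $H(Y)=I(J;T)+H(Y|J)$, which is \eqref{eq:Phi-information}.\\
(2) Split the first sum in \eqref{eq:Phi} according to whether $n\in T$. For $T\subset[n-1]$, the argument of $\eta$ is $\sum_K(q_nm_K+r_K)w(T|K)$ at $T$, and $(1-q_n)\sum_Km_Kw(T|K)$ at $T\cup\{n\}$. Now use $\eta(xy)=x\eta(y)+y\eta(x)$ and collect the linear terms.\\
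(3) At a point with all $r_J>0$, the second derivative in a direction $u$ is
\begin{align}
\sum_J\frac{u_J^2}{r_J}-\sum_T\frac{\big(\sum_Ju_Jw(T|J)\big)^2}{\sum_J(m_J+r_J)w(T|J)},
\end{align}
where sets $T$ with $w(T|\cdot)=0$ are omitted. By Cauchy--Schwarz, the term indexed by $T$ is at most $\sum_Jw(T|J)u_J^2/r_J$. Since $\sum_Tw(T|J)=1$, the second derivative is nonnegative. Continuity extends convexity to the boundary.
\end{proof}

\subsection{Analytic inputs}
For $N\geq0$ on $\cH$ and a linear map $V:\cL\to\cH$, define the entropy increment
\begin{align}
F(N,V):=S(N+VV^\dagger)-S(N).
\end{align}

\begin{lem}\label{lem:logdet}
We have
\begin{align}
F(N,V)=\int_0^\infty\Big[\log\det\big(\one+V^\dagger(t+N)^{-1}V\big)-\frac{\|V\|_2^2}{1+t}\Big]dt-\|V\|_2^2.
\end{align}
In particular, $F(N,V)$ is nonincreasing in $N$ for the L\"owner order.
\end{lem}
\begin{proof}
Apply the scalar identity $\eta(x)+x=\int_0^\infty[\log(1+\frac xt)-\frac x{1+t}]\,dt$ to $N+VV^\dagger$ and to $N$, and use
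$\det(t+N+VV^\dagger)=\det(t+N)\det(\one+V^\dagger(t+N)^{-1}V)$.
\end{proof}

\begin{lem}\label{lem:normal}
If $\beta$ is normal and $0\leq E\leq\tilde E$, then
\begin{align}
\tfrac14\|\{E,\beta\}\|_2^2\leq\tfrac12\tr\big[(E^2+\tilde E^2)\beta^\dagger\beta\big].
\end{align}
\end{lem}
\begin{proof}
Normality gives $\|A\beta\|_2^2=\|\beta A\|_2^2=\tr(A^2\beta^\dagger\beta)$ for Hermitian $A$. Therefore
$\|\{E,\beta\}\|_2^2=2\tr(E^2\beta^\dagger\beta)+2\tr(\beta^\dagger E\beta E)$, and
\begin{align}
\tr(\beta^\dagger E\beta E)\leq\tr(\beta^\dagger\tilde E\beta\tilde E)\leq\|\tilde E\beta\|_2\|\beta\tilde E\|_2=\tr(\tilde E^2\beta^\dagger\beta).
\end{align}
\end{proof}

\section{Framework for lifting entropy bounds}
Throughout this section,
\begin{align}
\epsilon:=\frac1{2+\sqrt2}=1-\frac1{\sqrt2}.
\end{align}

\subsection{A resolvent inequality}
Let $M\geq0$ on $\cH$ and let $U,V:\cL\to\cH$ be linear maps. For $t>0$ put
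\begin{align}
D:=t+M,\qquad a:=tD^{-1},\qquad b:=MD^{-1}=\one-a,\qquad C_t:=(\one+U^\dagger D^{-1}U)^{-1}.
\end{align}
We first choose a factorization of $C_t$ in which both $U^\dagger V$ and $U^\dagger U$ have simple integral representations.

\begin{lem}\label{lem:frame}
There is a differentiable family $\Theta=\Theta(t)$ of operators on $\cL$ with $\Theta\Theta^\dagger=C_t$ and the following property. Put
\begin{align}
X:=D^{-1/2}U\Theta,\qquad Y:=D^{-1/2}V\Theta,\qquad E:=X^\dagger aX,\qquad R:=X^\dagger bX.
\end{align}
Then $\|X\|\leq1$, and for every real $\sigma$,
\begin{align}
U^\dagger V&=\int_0^\infty\Big(\tfrac12\{E,X^\dagger Y\}+X^\dagger bY\Big)dt,\label{eq:UV}\\
U^\dagger U&=\int_0^\infty\Big(E^2+\tfrac\sigma2\{E,R\}+X^\dagger\big((2-\sigma)ab+\sigma b^2\big)X\Big)dt.\label{eq:UU}
\end{align}
\end{lem}
\begin{proof}
Let $G:=U^\dagger D^{-1}U$, so that $G'=-U^\dagger D^{-2}U$. Let $\Theta$ solve the linear equation
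\begin{align}
\Theta'=-\tfrac12C_tG'\Theta,\qquad\lim_{t\to\infty}\Theta(t)=\one.
\end{align}
The solution exists on $(0,\infty)$, because the coefficient is continuous and is $O(t^{-2})$ at infinity. Since $(\one+G)\Theta'=-\frac12G'\Theta$, the operator $\Theta^\dagger(\one+G)\Theta$ has derivative zero, and so equals $\one$. Hence $\Theta\Theta^\dagger=C_t$ and $X^\dagger X=\one-\Theta^\dagger\Theta\leq\one$. The equation for $\Theta$ now reads
\begin{align}
\Theta'=\tfrac12\Theta\,\Theta^\dagger U^\dagger D^{-2}U\Theta=\frac1{2t}\Theta E.
\end{align}
For a polynomial $f$ we have $tX^\dagger f(a)Y=\Theta^\dagger U^\dagger af(a)V\Theta$. Using $a'=bD^{-1}$, we obtain
\begin{align}\label{eq:derivative}
\frac d{dt}\big[tX^\dagger f(a)Y\big]=\tfrac12\{E,X^\dagger f(a)Y\}+X^\dagger b\big(f(a)+af'(a)\big)Y.
\end{align}
The bracket on the left tends to $f(1)U^\dagger V$ as $t\to\infty$. It tends to $0$ as $t\to0$, because $\|X\|\leq1$ and $\|Y\|\leq t^{-1/2}\|V\|$. The right side is $O(t^{-1/2})$ at zero and $O(t^{-2})$ at infinity. Integrating \eqref{eq:derivative} with $f=1$ gives \eqref{eq:UV}. For \eqref{eq:UU}, take $V=U$ and $f(x)=x+\sigma(1-x)$. Then $X^\dagger f(a)X=E+\sigma R$ and $f(a)+af'(a)=(2-\sigma)a+\sigma b$.
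\end{proof}

\begin{thm}[Resolvent inequality]\label{thm:resolvent}
Put
\begin{align}
B_t:=U^\dagger(t+M)^{-1}V,\qquad W_t:=V^\dagger\big[(t+\epsilon M)^{-1}-(t+M)^{-1}\big]V\geq0.
\end{align}
Then for every normal operator $\beta$ on $\cL$,
\begin{align}
2\re\tr(\beta^\dagger U^\dagger V)-\|U\beta\|_2^2\leq\int_0^\infty\big[\tr(C_tW_t)+\tr(C_tB_tC_tB_t^\dagger)\big]dt.
\end{align}
\end{thm}
\begin{proof}
Use the notation of Lemma~\ref{lem:frame}, and put
\begin{align}
\omega:=(1-\epsilon)\,b\,(a+\epsilon b)^{-1},\qquad
\tilde\omega:=\frac{b(a+\epsilon b)}{1-\epsilon}=\sqrt2\,ab+(\sqrt2-1)b^2.
\end{align}
These are commuting positive semidefinite operators with $\omega^{1/2}\tilde\omega^{1/2}=b$ and $\omega=D(t+\epsilon M)^{-1}-\one$. Since $C_t=\Theta\Theta^\dagger$,
\begin{align}
\tr(C_tW_t)=\tr(Y^\dagger\omega Y),\qquad\tr(C_tB_tC_tB_t^\dagger)=\|X^\dagger Y\|_2^2.
\end{align}
Pair the two terms in \eqref{eq:UV} with $\beta$, and use $2\re\tr(A_1^\dagger A_2)\leq\|A_1\|_2^2+\|A_2\|_2^2$:
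\begin{align}
2\re\tr\big(\beta^\dagger\tfrac12\{E,X^\dagger Y\}\big)&\leq\|X^\dagger Y\|_2^2+\tfrac14\|\{E,\beta\}\|_2^2,\\
2\re\tr\big(\beta^\dagger X^\dagger bY\big)&\leq\tr(Y^\dagger\omega Y)+\tr(\beta^\dagger X^\dagger\tilde\omega X\beta).
\end{align}
It therefore suffices to prove
\begin{align}\label{eq:budget}
\int_0^\infty\Big[\tfrac14\|\{E,\beta\}\|_2^2+\tr(\beta^\dagger X^\dagger\tilde\omega X\beta)\Big]dt\leq\|U\beta\|_2^2.
\end{align}
Let $\sigma:=2-\sqrt2$ and $\Delta:=\beta^\dagger\beta=\beta\beta^\dagger$. Apply Lemma~\ref{lem:normal} with $\tilde E=E+\sigma R$, and note that $R^2=X^\dagger bXX^\dagger bX\leq X^\dagger b^2X$. The integrand in \eqref{eq:budget} is then at most
\begin{align}
\tr\Big[\Delta\Big(E^2+\tfrac\sigma2\{E,R\}+X^\dagger\big(\tfrac{\sigma^2}2b^2+\tilde\omega\big)X\Big)\Big].
\end{align}
Our choice of $\sigma$ gives $2-\sigma=\sqrt2$ and $\frac{\sigma^2}2+\sqrt2-1=\sigma$. Hence $\frac{\sigma^2}2b^2+\tilde\omega=(2-\sigma)ab+\sigma b^2$. By \eqref{eq:UU}, the last display integrates to $\tr(\Delta U^\dagger U)=\|U\beta\|_2^2$.
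\end{proof}

\subsection{Lifting principle}
Let $\xi=(\xi_1,\dots,\xi_{d-1})$ consist of independent standard complex Gaussians, normalized by $\bE|\xi_k|^2=1$. For a linear map $V=\sum_{k=0}^{d-1}V_k\otimes e_k:\cL\to\cH\otimes\bC^d$ and $z\in\bC^{d-1}$, put
\begin{align}
V(z):=V_0+\sum_{k=1}^{d-1}z_kV_k:\cL\to\cH.
\end{align}
The next theorem bounds an entropy increment on $\cH\otimes\bC^d$ from below by increments on $\cH$.

\begin{thm}[Lifting principle]\label{thm:lifting}
Let $M\geq0$ on $\cH$. Let $Q$ be a state on $\bC^d$ with ordered eigenbasis $e_0,\dots,e_{d-1}$, and let $q\geq\max\{\lambda_1(Q),(2+\sqrt2)\lambda_2(Q)\}$. Let $P_x$ be nonzero orthogonal projections on $\cL$ with $\sum_xP_x=\one$. Then for every $V:\cL\to\cH\otimes\bC^d$,
\begin{align}\label{eq:lifting}
F(M\otimes Q,V)-\sum_x\eta\big(\|VP_x\|_2^2\big)\geq
\bE\Big[F\big(qM,V(\xi)\big)-\sum_x\eta\big(\|V(\xi)P_x\|_2^2\big)\Big].
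\end{align}
\end{thm}
\begin{proof}
We have $Q\leq q\diag(1,\epsilon,\dots,\epsilon)$. By Lemma~\ref{lem:logdet}, it suffices to prove \eqref{eq:lifting} with $Q$ replaced by this larger operator. After renaming $qM$ as $M$, the two backgrounds in \eqref{eq:lifting} become $M\otimes\diag(1,\epsilon,\dots,\epsilon)$ and $M$. Below, $k$ runs over $1,\dots,d-1$.

\emph{Step 1: Interpolation.} Fix $\delta\in(0,1]$. For $\tau\in[0,1]$ and $z\in\bC^{d-1}$, define the block column $\hat V$ and the block-diagonal operator $N$ by
\begin{align}
\hat V:=\big(V(z),\sqrt{1-\tau}\,V_1,\dots,\sqrt{1-\tau}\,V_{d-1},\sqrt\delta\,\one_\cL\big),\qquad
N:=M\oplus\epsilon M\oplus\cdots\oplus\epsilon M\oplus0_\cL.
\end{align}
Put $\Gamma:=\hat V^\dagger\hat V$, $r_x:=\tr(P_x\Gamma)\geq\delta$, and
\begin{align}
\Psi(\tau,z):=F(N,\hat V)-\sum_x\eta(r_x).
\end{align}
As $\delta\to0$, $\Psi(0,0)$ tends to the left side of \eqref{eq:lifting}. Likewise $\bE\,\Psi(1,\xi)$ tends to the right side, by dominated convergence, since $|\Psi|$ is bounded by a polynomial in $|z|$ uniformly in $\delta$. It remains to show that $\bE\,\Psi(\tau,\sqrt\tau\,\xi)$ is nonincreasing in $\tau$.

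\emph{Step 2: Differentiation.} By Lemma~\ref{lem:logdet},
\begin{align}\label{eq:Psi}
\Psi=\int_0^\infty\Big[\log\det(\one+G_t)-\frac{\tr\Gamma}{1+t}\Big]dt-\tr\Gamma-\sum_x\eta(r_x),
\end{align}
where
\begin{align}
G_t:=V(z)^\dagger(t+M)^{-1}V(z)+(1-\tau)\sum_kV_k^\dagger(t+\epsilon M)^{-1}V_k+\frac\delta t.
\end{align}
Put $\hat C_t:=(\one+G_t)^{-1}$. We have $\|\hat C_t\|\leq t/(t+\delta)$, and every derivative of $G_t$ in $(\tau,z,\bar z)$ is $O(1/t)$. For $t\geq1$ we also have $G_t=\Gamma/t+O(t^{-2})$, together with its derivatives. Here the implied constants grow at most polynomially in $|z|$. So each derivative of positive order of the integrand in \eqref{eq:Psi} is bounded by $(1+t)^{-2}$ times a polynomial in $|z|$. Consequently $\Psi$ is smooth with polynomially bounded derivatives, and we may differentiate under the integral. The heat equation gives, for $0<\tau<1$,
\begin{align}
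\frac d{d\tau}\bE\,\Psi(\tau,\sqrt\tau\,\xi)=\bE\,(\cD\Psi)(\tau,\sqrt\tau\,\xi),\qquad
\cD:=\partial_\tau+\sum_k\partial_{z_k}\partial_{\bar z_k}.
\end{align}
Write
\begin{align}
B_{t,k}:=V(z)^\dagger(t+M)^{-1}V_k,\qquad W_{t,k}:=V_k^\dagger\big[(t+\epsilon M)^{-1}-(t+M)^{-1}\big]V_k.
\end{align}
Direct differentiation gives $\cD\Gamma=0$, $\partial_{z_k}\Gamma=V(z)^\dagger V_k$, $\cD G_t=-\sum_kW_{t,k}$ and $\partial_{z_k}G_t=B_{t,k}$. Therefore
\begin{align}\label{eq:generator}
\cD\Psi=\sum_k\bigg(\sum_x\frac{|\tr(P_xV(z)^\dagger V_k)|^2}{r_x}
-\int_0^\infty\big[\tr(\hat C_tW_{t,k})+\tr(\hat C_tB_{t,k}\hat C_tB_{t,k}^\dagger)\big]dt\bigg).
\end{align}

\emph{Step 3: The sign.} Put $A:=(1-\tau)\sum_lV_l^\dagger V_l+\delta$, with $l$ running over $1,\dots,d-1$. Fix $k$. Apply Theorem~\ref{thm:resolvent} on $\cH\oplus\cL$, with $M\oplus0$ in place of $M$, with the block columns $U=(V(z),A^{1/2})$ and $(V_k,0)$ as the two maps, and with the normal operator
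\begin{align}
\beta:=\sum_x\frac{\tr(P_xV(z)^\dagger V_k)}{r_x}\,P_x.
\end{align}
Since $U^\dagger U=\Gamma$, the left side of that theorem is the sum over $x$ in \eqref{eq:generator}. Its operators $B_t$ and $W_t$ are $B_{t,k}$ and $W_{t,k}$, and
\begin{align}
C_t=\big(\one+V(z)^\dagger(t+M)^{-1}V(z)+A/t\big)^{-1}\leq\hat C_t,
\end{align}
because $(t+\epsilon M)^{-1}\leq t^{-1}$. Neither trace in the integral decreases when $C_t$ is replaced by $\hat C_t$. So every summand in \eqref{eq:generator} is nonpositive, and $\cD\Psi\leq0$.
\end{proof}

\begin{rem}\label{rem:sharp}
For $M=0$ and rank-one $P_x$, \eqref{eq:lifting} is a case of the bound in \cite{SWW}. For $M\neq0$ a gap is necessary. Take $d=2$, $\cH=\cL=\bC$, $M=1$, $q=\lambda_1$, $V_0=\sqrt r$ and $V_1=\sqrt r\,z$. Dividing \eqref{eq:lifting} by $r$ and letting $r\to0$ gives
\begin{align}
\bE[p\log p]-(\bE p)\log(\bE p)\leq|z|^2\log\frac{\lambda_1}{\lambda_2},\qquad p:=|1+z\xi|^2.
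\end{align}
The left side is $|z|^2+o(|z|^2)$ as $z\to0$. Hence $2+\sqrt2\approx3.41$ cannot be replaced in Theorem~\ref{thm:lifting} by any number below $e\approx2.72$. At $\lambda_1/\lambda_2=e$, the display is a case of Carlen's logarithmic Sobolev inequality for entire functions \cite{Carlen}.
\end{rem}

\section{Spin alignment}
\subsection{Entropy minimization}
We now apply the lifting principle to one site at a time.

\begin{thm}\label{thm:main}
Suppose that
\begin{align}
\max\{\lambda_1(Q_i),(2+\sqrt2)\lambda_2(Q_i)\}\leq q_i\leq1\qquad\text{for all }i\in[n].
\end{align}
Then every alignment operator $\kappa$ with weights $\mu$ satisfies
\begin{align}
S(\kappa)\geq\Phi_n(\mu).
\end{align}
\end{thm}
\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $\eta(\mu_\emptyset)$. Let $n\geq1$, write $Q=Q_n$ and $q=q_n$, and define $m$ and $r$ as in Lemma~\ref{lem:classical}(2). By concavity of $S$ we may assume that $\rho_K=\proj{\psi_K}$ is pure for every $K\subset[n-1]$.

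Let $\cH$ be the space of the first $n-1$ sites, and put
\begin{align}
M:=\sum_{K\subset[n-1]}m_K\,\rho_{K\cup\{n\}}\otimes Q_K.
\end{align}
This is an alignment operator on $\cH$ with weights $m$. Let $\cL:=\bigoplus_{K\subset[n-1]}\cL_K$ with $\cL_K:=\bigotimes_{i\in K}\bC^{d_i}$, and let $P_K$ be the projection onto $\cL_K$. Define $V:\cL\to\cH\otimes\bC^{d_n}$ by
\begin{align}
Vy:=\sqrt{r_K}\;\psi_K\otimes Q_K^{1/2}y\qquad(y\in\cL_K).
\end{align}
Then $\kappa=M\otimes Q+VV^\dagger$ and $\|VP_K\|_2^2=r_K$.

Expand $\psi_K=\sum_{k\geq0}\psi_{K,k}\otimes e_k$ along site $n$, and put $\psi_K(\xi):=\psi_{K,0}+\sum_{k\geq1}\xi_k\psi_{K,k}$. Then
\begin{align}
r_K(\xi):=\|V(\xi)P_K\|_2^2=r_K\|\psi_K(\xi)\|^2,\qquad\bE\,r_K(\xi)=r_K,
\end{align}
and
\begin{align}
qM+V(\xi)V(\xi)^\dagger=\sum_K\big(qm_K\,\rho_{K\cup\{n\}}+r_K\proj{\psi_K(\xi)}\big)\otimes Q_K.
\end{align}
This is an alignment operator on $\cH$ with weights $qm+r(\xi)$. By Theorem~\ref{thm:lifting} and the induction hypothesis,
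\begin{align}
S(\kappa)-S(M\otimes Q)+S(qM)
&\geq\sum_K\eta(r_K)+\bE\Big[\Phi_{n-1}\big(qm+r(\xi)\big)-\sum_K\eta\big(r_K(\xi)\big)\Big]\\
&\geq\Phi_{n-1}(qm+r).
\end{align}
The second line is Jensen's inequality for the convex function in Lemma~\ref{lem:classical}(3). Finally, $\tr M=|m|$ and $q\leq1$, so the induction hypothesis applied to $M$ gives
\begin{align}
S(M\otimes Q)-S(qM)&=(1-q)S(M)+|m|\big(S(Q)-\eta(q)\big)\\
&\geq(1-q)\Phi_{n-1}(m)+|m|\big(S(Q)-\eta(q)\big).
\end{align}
Adding the two estimates and using Lemma~\ref{lem:classical}(2) proves $S(\kappa)\geq\Phi_n(\mu)$.
\end{proof}

\begin{cor}[Spin alignment]\label{cor:alignment}
Suppose that $\lambda_1(Q_i)\geq(2+\sqrt2)\lambda_2(Q_i)$ for all $i$. Then for every probability distribution $\mu$ and all states $\rho_J$,
\begin{align}
S(\kappa)\geq S(\kappa_{\rm al}).
\end{align}
In particular, \eqref{eq:conjecture} holds for every $Q$ satisfying \eqref{eq:gap}.
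\end{cor}
\begin{proof}
Take $q_i=\lambda_1(Q_i)$ in Theorem~\ref{thm:main} and use Lemma~\ref{lem:classical}(1).
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also gives information without a gap. For $Q=\one/d$ with $d\geq4$, it proves the lower bound \eqref{eq:Phi-information} with deletion probability $(2+\sqrt2)/d$. The conjecture asks for the same bound with deletion probability $1/d$.
\end{rem}

\subsection{Failure of majorization}
One might expect a large gap to restore majorization as well. It does not: the counterexample of Song and Chen \cite{SC} for $Q=\one/2$ has an analogue for every mixed state.

\begin{prop}\label{prop:failure}
Let $n=3$, $Q_1=Q_2=Q_3=Q$ with $\lambda_2(Q)>0$, and $\mu_{\{j\}}=\frac13$ for $j=1,2,3$. There are pure states $\rho_{\{j\}}$ for which $\kappa$ is not majorized by $\kappa_{\rm al}$.
\end{prop}
\begin{proof}
The three largest eigenvalues of $3\kappa_{\rm al}$ are $3\lambda_1,\lambda_2,\lambda_2$. Write $\ket\emptyset$, $\ket j$ and $\ket{j,l}$ for the product vectors with $e_1$ at the listed sites and $e_0$ elsewhere, reading indices modulo $3$. For $\theta>0$ put $c:=(1+2\theta^2)^{-1}$. Choose $\rho_{\{j\}}=\proj{\psi_j}$ so that tensoring $\psi_j$ with $e_0$ and $e_1$ at site $j$ gives, respectively,
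\begin{align}
u_j=\sqrt c\,\big(\ket\emptyset+\theta\ket{j+1}-\theta\ket{j+2}\big),\qquad
v_j=\sqrt c\,\big(\ket j+\theta\ket{j,j+1}-\theta\ket{j,j+2}\big).
\end{align}
Then $3\kappa\geq A:=\sum_j\big(\lambda_1\proj{u_j}+\lambda_2\proj{v_j}\big)$. For $j\neq l$ we have $\langle u_j,u_l\rangle=c(1-\theta^2)$ and $\langle v_j,v_l\rangle=-c\theta^2$. Also $\langle u_j,v_j\rangle=0$ and $\langle u_j,v_{j\pm1}\rangle=\pm c\theta$. The Gram matrix of the six vectors $\sqrt{\lambda_1}u_j$, $\sqrt{\lambda_2}v_j$ thus has circulant blocks. The discrete Fourier transform splits it into $c\diag(3\lambda_1,\lambda_2)$ and two blocks unitarily equivalent to
\begin{align}
c\begin{pmatrix}3\theta^2\lambda_1&\theta\sqrt{3\lambda_1\lambda_2}\\ \theta\sqrt{3\lambda_1\lambda_2}&(1+3\theta^2)\lambda_2\end{pmatrix}.
\end{align}
This block has determinant $9c^2\theta^4\lambda_1\lambda_2$ and trace tending to $\lambda_2>0$, so its smaller eigenvalue is $O(\theta^4)$. Since $\tr A=3\lambda_1+3\lambda_2$, the three largest eigenvalues of $A$ have sum at least
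\begin{align}
3\lambda_1+3\lambda_2-c\lambda_2-O(\theta^4)=3\lambda_1+2\lambda_2+2\theta^2\lambda_2-O(\theta^4).
\end{align}
For small $\theta$ this exceeds $3\lambda_1+2\lambda_2$.
\end{proof}

\subsection{Platypus channels}
For a state $Q$ on $\bC^d$, consider the isometry from $\bC f\oplus\bC^d$ to $(\bC^d\oplus\bC g)\otimes\bC^d$ given by
\begin{align}
f\mapsto\sum_{k=0}^{d-1}\sqrt{\lambda_{k+1}(Q)}\;e_k\otimes e_k,\qquad e_k\mapsto g\otimes e_k,
\end{align}
where $f$ and $g$ are additional unit vectors. The platypus channel $\mathcal O_Q$ outputs the first tensor factor, and the second factor is the environment. The passage from spin alignment to capacity is due to \cite{Platypus}; we include the short argument.

\begin{cor}
If $Q$ satisfies \eqref{eq:gap} and $q=\lambda_1(Q)$, then the quantum capacity of $\mathcal O_Q$, in nats, is
\begin{align}\label{eq:capacity}
\max_{0\leq u\leq1}\big[\eta(qu)+\eta(1-u)-\eta(qu+1-u)\big].
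\end{align}
\end{cor}
\begin{proof}
The capacity is the supremum over $n$ of $1/n$ times the maximal coherent information of $n$ uses \cite{Devetak}. The coherent information is the output entropy minus the environment entropy. Given an input to $n$ uses, let $\mu_J\rho_J$ be its diagonal block with $f$ at exactly the sites in $J$. The environment state is the alignment operator $\kappa$. The output has diagonal blocks $\mu_JQ_J$, so its entropy is at most $H(J)+\sum_J\mu_JS(Q_J)$. By Theorem~\ref{thm:main} and \eqref{eq:Phi-information}, the coherent information is at most
\begin{align}
H(J|T)\leq\sum_{i=1}^nH(J_i|T_i),
\end{align}
where $J_i$ and $T_i$ are the indicators of $i\in J$ and $i\in T$. The $i$th term is the bracket in \eqref{eq:capacity} with $u=\Pr(i\in J)$. The input $u\proj f+(1-u)\proj{e_0}$ attains this value in a single use.
\end{proof}

\section{Conclusion}
We proved the spin alignment conjecture, for any number of spins and any mixing distribution, for all fixed states with $\lambda_1\geq(2+\sqrt2)\lambda_2$. The argument has an analytic part and a classical part. The analytic part, Theorem~\ref{thm:lifting}, holds for arbitrary matrices and removes one tensor factor from an entropy increment. The classical part is the convexity in Lemma~\ref{lem:classical}(3), which absorbs the random weights created by that step. By Proposition~\ref{prop:failure}, the result cannot be upgraded to majorization for any mixed state.

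The conjecture remains open for $\lambda_1<(2+\sqrt2)\lambda_2$. A better resolvent inequality might lower the constant, but Remark~\ref{rem:sharp} shows that Theorem~\ref{thm:lifting} in its present form cannot go below $e$. Reaching the maximally mixed state will require a different inductive step.

\end{document}
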